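\documentclass[11pt]{amsart}
\usepackage{amscd,amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lemma}[pro]{Lemma}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[pro]{Definition}
\newtheorem{exam}[pro]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\om}{\omega}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
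\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\DeclareMathOperator{\Psh}{Psh}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title{Contractible Sasaki Manifolds of Unimodular Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G/H$ be a contractible homogeneous Sasaki manifold with $G$ unimodular. We determine $G/H$ and its isometry group by a short argument which does not use the Dorfmeister--Nakajima theorem. The structure theorem stated by Baues and Kamishima needs a correction. The K\"ahler quotient of $G/H$ is biholomorphic to the product of $\CC^k$ and a bounded symmetric domain, but its metric may be twisted by a symplectic representation, even when $G/H$ has a compact quotient. We prove the theorem in its corrected form. Their quasi-regularity theorem holds unchanged, and we prove it in a few lines for all compact aspherical Sasaki manifolds.
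\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a connected Sasaki manifold of dimension $2n+1\geq 3$, with contact form $\om$, complex structure $J$ on $\ker\om$ and metric
$$g=\om\cdot\om+d\om(\cdot,J\,\cdot)\,.$$
We write $\cA$ for the Reeb field and $T$ for its flow. The transformations preserving $\om$ and $J$ form the \emph{pseudo-Hermitian group} $\Psh(X)$, in which $T$ is central. The isometries taking $\cA$ to $\pm\cA$ form a group $\Psh^\pm(X)$, and those which reverse $\cA$ are called \emph{anti pseudo-Hermitian}.

We say that $X=G/H$ is a \emph{homogeneous Sasaki manifold of $G$} if $G$ is a transitive Lie subgroup of $\Psh(X)$. Thus, as in \cite{bk}, the action is effective. We do not require $G$ to be closed. If such an $X$ is contractible, then $W=X/T$ is a contractible homogeneous K\"ahler manifold, the \emph{K\"ahler quotient} of $X$. Let $\Isom_h(W)$ be its group of holomorphic isometries, and let $\Isom_h^\pm(W)$ include the anti-holomorphic ones as well.

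\subsection{The structure theorem}
The main theorem of Baues and Kamishima \cite[Theorem 1]{bk} describes $X$ when $G$ is unimodular. It has four parts, and \emph{two of them are false as stated}. Part (1) presents $W$ as the product of a unitary space $\CC^k$ and a bounded symmetric domain $D$. Part (4) asserts that $\Psh(X)^0=(\cN\rtimes{\rm U}(k))\cdot S$, with $\cN$ a Heisenberg group and $S$ a normal semisimple subgroup with infinite cyclic center. Both fail for the five-dimensional manifold of Example \ref{ex:jacobi}, on which a central extension of $\RR^2\rtimes\SL(2,\RR)$ is transitive. The gap is in the last step of the proof of \cite[Proposition 5.1]{bk}. There the semisimple factor is taken to act trivially on an abelian ideal, but it may act by a non-trivial symplectic representation. Independently of this, the center of $S$ need not be cyclic (Example \ref{ex:center}).

The correct statement involves the following spaces. Let $D=S_0/K_0$ be a bounded symmetric domain, possibly a point, with $S_0=\Isom(D)^0$, base point $z_0$ and an invariant K\"ahler structure $(\Omega_D,J_D)$. Let $\fs=\fk_0\oplus\fp$ be the Cartan decomposition of the Lie algebra of $S_0$, and let $\tilde S$ be the universal covering group of $S_0$. Let $V=\CC^k$ have its standard K\"ahler structure $(\sigma,J_0)$.

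\begin{definition}
Let $\rho:\tilde S\to\Sp(V,\sigma)$ be a representation such that $\rho(\fk_0)$ commutes with $J_0$. For $z=s\cdot z_0$ put $J_z=\rho(s)J_0\rho(s)^{-1}$, and equip $V\times D$ with
\begin{equation}\label{eq:twist}
\Omega=\sigma+\Omega_D\,,\qquad J_{(v,z)}=J_z\oplus J_D\,.
\end{equation}
If $J$ is integrable, we call this K\"ahler manifold the \emph{twisted product} $V\times_\rho D$. We denote by $U$ the identity component of the centralizer of $\rho(\tilde S)$ in ${\rm U}(k)$.
\end{definition}

For trivial $\rho$ this is the K\"ahler product, and $U={\rm U}(k)$. Each irreducible factor $D_j$ of $D$ satisfies $\Ric=-\kappa_j\,g_{D_j}$ for some $\kappa_j>0$.

\begin{mainthm}\label{thm:main}
Let $X=G/H$ be a contractible homogeneous Sasaki manifold of a unimodular Lie group $G$.
\begin{enumerate}
\item The K\"ahler quotient $W$ is a twisted product $\CC^k\times_\rho D$, and it is biholomorphic to $\CC^k\times D$. It is isometric to the product of a flat space and a bounded symmetric domain if and only if $\rho$ is trivial.
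\item The Reeb flow is normal in $\Isom(X)$, and there is an exact sequence
$$1\to T\to\Isom(X)\stackrel{\phi}{\longrightarrow}\Isom_h^\pm(W)\to1$$
in which $\Psh(X)$ is the preimage of $\Isom_h(W)$.
\item For some anti pseudo-Hermitian involution $\tau$ of $X$,
$$\Isom(X)=\Psh^\pm(X)=\Psh(X)\rtimes\langle\tau\rangle\,.$$
\item There are a Heisenberg group $\cN$ of dimension $2k+1$ and a semisimple Lie group $S$ covering $S_0$ such that
$$\Psh(X)^0=\Isom(X)^0=(\cN\rtimes U)\cdot S\,.$$
The group $\Lambda=S\cap\cN=S\cap T$ has finite index in the center of $S$, and it is free abelian of rank $\dim_\QQ\sum_j\QQ\,\kappa_j^{-1}$. The subgroup $S$ is normal if and only if $\rho$ is trivial. In that case $U={\rm U}(k)$ and $\Lambda$ is the center of $S$.
\end{enumerate}
Conversely, every twisted product is the K\"ahler quotient of such an $X$.
\end{mainthm}

Parts (2) and (3) are exactly those of \cite{bk}, and so is (1) if ``product'' is read biholomorphically. Parts (1) and (4) yield the original assertions whenever these are true, namely when $\rho$ is trivial and the $\kappa_j$ have rational ratios. (If $D$ is a point, $S$ and $\Lambda$ are trivial.)

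\subsection{Locally homogeneous aspherical Sasaki manifolds}
In \cite{bk} the structure theorem is used, together with results on lattices, to show that compact quotients of $X$ are quasi-regular. This needs neither the structure theorem nor homogeneity.

\begin{mainthm}\label{thm:qr}
The Reeb flow of a compact aspherical Sasaki manifold is a circle action with finite stabilizers.
\end{mainthm}

We thus recover \cite[Corollary 1]{bk} in full.

\begin{maincor}\label{cor:qr}
Let $X$ be a contractible homogeneous Sasaki manifold, and let $M=\Gamma\backslash X$ be a compact manifold covered by $X$ with deck group $\Gamma\leq\Psh(X)$. Then $\phi(\Gamma)$ is discrete and uniform in $\Isom_h(W)$, and the Reeb flow of $M$ defines a Seifert fibering
$$\begin{CD}S^1@>>>M@>>>\phi(\Gamma)\backslash W\end{CD}$$
over a locally homogeneous aspherical K\"ahler orbifold.
\end{maincor}

\subsection{Method and earlier work}
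The proof in \cite{bk} goes through the solution of the fundamental conjecture for homogeneous K\"ahler manifolds by Dorfmeister and Nakajima \cite{dn}, and then through Hano's theorems \cite{hano}. So does the related \cite[Theorem 4.1]{ahk}, to which Example \ref{ex:jacobi} also applies. We use none of these results, nor the classification of metrics with several Sasaki structures.

Instead we use that, for a unimodular group, invariant forms obey Stokes' formula. Hence adding the differential of an invariant one-form to the K\"ahler form cannot make it degenerate. This forces certain subalgebras into the isotropy algebra (Lemma \ref{lem:key}), and it follows that the orbits of the radical are complex. The same formula shows that these orbits are flat. The rest is standard Lie theory.

The formal Stokes formula goes back to Koszul \cite{koszul}. It enters \cite{bk} for semisimple groups, and Cao and Chen \cite{cc} recently applied it, in the form used here, to Hermitian-symplectic metrics. Lemma \ref{lem:flat} is due to Hano \cite{hano}, and the curvature computation in our proof of it follows Milnor \cite{milnor}. The twisted products are not new. They are the universal coverings of Kuga's fiber varieties \cite{kuga,satake}, and the smallest one is the Siegel--Jacobi half-plane, or Wall's geometry $F^4$ \cite{berceanu,wall}. Groups of the type found in (4) occur in Lisiecki's classification of coherent state representations of unimodular groups \cite{lisiecki}, which also draws on \cite{dn}; see further \cite{neeb}. Theorem \ref{thm:qr} combines a theorem of Conner and Raymond \cite{cr} with the usual way of finding closed Reeb orbits (compare \cite{rukimbira}), and may be known to experts.

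\medskip
\paragraph{\em Organization of the paper}
Section \ref{sec:prelim} contains three preparatory lemmas. In Section \ref{sec:quot} we show that $W$ is a twisted product, which is the heart of the proof. Section \ref{sec:twist} treats the geometry of twisted products. The results above are deduced in Section \ref{sec:proofs}, and the counterexamples are given in Section \ref{sec:ex}. We refer to \cite{bg} for Sasaki manifolds and to \cite{helgason} for semisimple Lie algebras and symmetric domains.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Boothby--Wang fibration}
Let $X$ be a contractible homogeneous Sasaki manifold. By \cite{bw}, the projection $q:X\to W$ is a principal $T$-bundle over a K\"ahler manifold $(W,\Omega,J)$, with $q^*\Omega=d\om$ and $g=\om\cdot\om+q^*g_W$. A circle cannot act freely on a contractible manifold, so $T=\RR$. We may therefore write
\begin{equation}\label{eq:triv}
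X=\RR\times W\,,\qquad \om=dt+\vartheta\,,\qquad d\vartheta=\Omega\,.
\end{equation}
Conversely, \eqref{eq:triv} defines a Sasaki manifold over any K\"ahler manifold with exact K\"ahler form. The Ricci tensors are related by
\begin{equation}\label{eq:ric}
\Ric_X(\cA,\cdot)=2n\gamma\,\om\,,\qquad \Ric_X=q^*\Ric_W-2\gamma\,g\quad\text{on }\ker\om\,,
\end{equation}
where $\gamma>0$ depends only on the normalization of $d\om$ \cite[Chapter 7]{bg}.

\begin{lemma}[Lifting of isometries]\label{lem:lift}
Let $X$ be given by \eqref{eq:triv} with $W$ contractible. There is an exact sequence
$$1\to T\to\Psh^\pm(X)\stackrel{\phi}{\longrightarrow}\Isom^\pm_h(W)\to1$$
in which $\Psh(X)$ is the preimage of $\Isom_h(W)$.
\end{lemma}

\begin{proof}
An isometry taking $\cA$ to $\varepsilon\cA$, $\varepsilon=\pm1$, multiplies $\om=g(\cA,\cdot)$ by $\varepsilon$. So it covers an isometry $h$ of $W$ with $h^*\Omega=\varepsilon\Omega$, that is, with $h_*J=\varepsilon Jh_*$. Conversely, given such an $h$, its lifts which multiply $\om$ by $\varepsilon$ are the maps
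$$(t,w)\mapsto(\varepsilon t-f(w),h(w))\,,\qquad df=h^*\vartheta-\varepsilon\vartheta\,.$$
They are isometries. The form $h^*\vartheta-\varepsilon\vartheta$ is closed, so $f$ exists and is unique up to a constant.
\end{proof}

\subsection{Invariant forms of unimodular groups}

\begin{lemma}[Stokes' formula]\label{lem:stokes}
Let $G$ be a connected Lie group and $H$ a closed subgroup such that $\Ad(H)$ is relatively compact in ${\rm GL}(\fg)$. Let $G/H$ have dimension $m$ and an invariant volume form $\nu$. Then $G$ is unimodular if and only if every invariant $(m-1)$-form on $G/H$ is closed.
\end{lemma}

\begin{proof}
Choose an $\Ad(H)$-invariant complement $\fm$ to $\fh$. The forms in question are the $\iota_Y\nu$, where $Y\in\fm$ is fixed by $\Ad(H)$ and is viewed as the invariant vector field with flow $xH\mapsto x\exp(tY)H$. Since $Y$ centralizes $\fh$,
$$d\,\iota_Y\nu=L_Y\nu=-\tr(\ad Y)\,\nu\,.$$
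The linear form $\tr\circ\ad$ is $\Ad(H)$-invariant and vanishes on $\fh$. Hence it is zero if and only if it vanishes on the $\Ad(H)$-fixed vectors of $\fm$.
\end{proof}

\begin{lemma}[Solvable K\"ahler groups]\label{lem:flat}
Let $R$ be a simply connected, solvable, unimodular Lie group with a left-invariant K\"ahler structure $(\sigma,J_0)$. Then $R$ is flat, hence holomorphically isometric to $\CC^k$. Every automorphism of $R$ which preserves $\sigma$ is an affine map.
\end{lemma}

\begin{proof}
The canonical bundle has a left-invariant unit section. Its connection form is left-invariant, so the Ricci form $\ric$ is the differential of a left-invariant form. By Lemma \ref{lem:stokes}, $\ric\wedge\sigma^{k-1}=0$. Thus the scalar curvature vanishes.

For a unimodular group with Killing form $B$ and orthonormal basis $e_i$, the scalar curvature is
$$-\tfrac14\sum_{i,j}|[e_i,e_j]|^2-\tfrac12\sum_iB(e_i,e_i)\,,$$
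see \cite[7.39]{besse}. Let $\fb$ be the derived algebra and $\fa=\fb^\perp$, with orthonormal bases $N_i$ and $A_i$. Put $\delta_i=\ad A_i|_\fb$. By solvability $B(N_i,N_i)=0$, and $B(A_i,A_i)=\tr\delta_i^2$. We obtain
$$0=\sum_{i,j}|[A_i,A_j]|^2+\sum_{i,j}|[N_i,N_j]|^2+\sum_i|\delta_i+\delta_i^t|^2\,.$$
So $\fa$ and $\fb$ are abelian, and $\ad\fa$ is skew-symmetric. The Levi-Civita connection is then
$$\nabla_{A+N}=\ad A\qquad(A\in\fa,\ N\in\fb)\,,$$
which is flat. As $J_0$ commutes with each $\nabla_A$, it preserves $\fb=[\fa,\fb]$. Therefore $\fa$ is also the $\sigma$-orthogonal complement of $\fb$, and $\nabla$ is determined by $\sigma$ and the Lie bracket.
\end{proof}

\section{The K\"ahler quotient}\label{sec:quot}

Let $X$ be as in Theorem \ref{thm:main}. The criterion in Lemma \ref{lem:stokes} passes from a transitive group of isometries to any larger one. So $\Psh(X)^0$ is unimodular, and \emph{from now on $G=\Psh(X)^0$}.

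The stabilizer $H$ of a point $x_0\in X$ is compact. It is a maximal compact subgroup of $G$, because $G/H$ is contractible. The stabilizer of $o=q(x_0)$ is $K=H\times T$, and $\Ad(K)$ is compact. Define an $\Ad(K)$-invariant linear form on $\fg$ by $\mu(Y)=\om_{x_0}(Y)$. The K\"ahler form of $W=G/K$ corresponds to the cocycle
$$\Omega(Y,Y')=-\mu([Y,Y'])\,,$$
whose kernel is $\fk$. The preimage $\fq\subset\fg_\CC$ of $T_o^{0,1}W$ is $\Ad(K)$-invariant. It is a subalgebra since $J$ is integrable, and
$$\fq+\bar\fq=\fg_\CC\,,\qquad \fq\cap\bar\fq=\fk_\CC\,,\qquad \mu([\fq,\fq])=0\,.$$

\subsection{Isotropic subalgebras}

\begin{lemma}\label{lem:key}
Let $\fe\subset\fg_\CC$ be an $\Ad(K)$-invariant subalgebra which acts completely reducibly on $\fg_\CC$. If $\mu([\fe,\fe])=0$, then $\fe\subset\fk_\CC$.
\end{lemma}

\begin{proof}
We have an $\Ad(K)$-invariant decomposition $\fg_\CC=\fc\oplus[\fe,\fg_\CC]$, where $\fc$ is the centralizer of $\fe$. Let $\mu'$ be the linear form equal to $\mu$ on $\fc$ and to zero on $[\fe,\fg_\CC]$. The $\fe$-submodule $\fe'=\fe+\fk_\CC$ splits as $(\fe'\cap\fc)\oplus[\fe,\fe']$, and $\mu$ vanishes on $[\fe,\fe']$. Hence $\mu'=\mu$ on $\fk_\CC$, and $\lambda=\mu'-\mu$ defines a complex invariant one-form on $W$.

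Put $\Omega'=\Omega+d\lambda$. Then $(\Omega')^n-\Omega^n$ is the differential of an invariant form, so it is zero by Lemma \ref{lem:stokes}. Thus $\Omega'$ is non-degenerate on $W$. This means that the kernel of $\Omega'(Y,Y')=-\mu'([Y,Y'])$ is $\fk_\CC$. By the definition of $\mu'$, this kernel contains $\fe$.
\end{proof}

\subsection{The orbits of the radical}
Let $\fr$ be the radical of $\fg$. We shall use that a compact group of automorphisms of a real or complex Lie algebra preserves some Levi subalgebra \cite{mostow}.

\begin{pro}\label{pro:rad}
The image of $\fk$ in $\fg/\fr$ is the compact part of a Cartan decomposition. The subspace $(\fr+\fk)/\fk$ of $T_oW$ is complex.
\end{pro}

\begin{proof}
Choose an $\Ad(K)$-invariant Levi subalgebra $\fl$ of $\fg$, and an $\Ad(K)$-invariant Cartan decomposition $\fl=\fl_+\oplus\fl_-$ with compact part $\fl_+$. Let $\pi:\fg\to\fl$ be the projection along $\fr$. For $Y\in\fk$, the map $\ad\pi(Y)=\ad Y|_\fl$ preserves $\fl_\pm$. So $\pi(\fk)\subset\fl_+$.

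The algebra $[\fl_+,\fl_+]$ generates a compact subgroup of $G$ normalized by $H$. By maximality this subgroup lies in $H$. The center of $\fl_+$ consists of commuting semisimple elements of $\fl$, so it lies in $\fk$ by Lemma \ref{lem:key}. Hence $\pi(\fk)=\fl_+$, which is the first claim.

Next, apply Lemma \ref{lem:key} to an $\Ad(K)$-invariant Levi subalgebra of $\fq$. It gives $\fq=\fk_\CC+\operatorname{rad}\fq$. We claim that
\begin{equation}\label{eq:cap}
\pi(\fq)\cap\pi(\bar\fq)=(\fl_+)_\CC\,.
\end{equation}
Otherwise the left side, which is a subalgebra stable under conjugation, contains a non-zero $\fl_+$-submodule of $\fl_-$. Such a submodule generates an ideal of $\fl$, so $\pi(\fq)$ contains a non-compact simple ideal $\fl'$. Then $\fq$ projects onto $\fl'_\CC$. This projection kills $\operatorname{rad}\fq$ and maps $\fk_\CC$ into the proper subalgebra $(\fl'\cap\fl_+)_\CC$, a contradiction.

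Finally, write an element of $\fr+\fk$ as $Y+\bar Y$ with $Y\in\fq$. By \eqref{eq:cap}, $\pi(Y)\in(\fl_+)_\CC$. So $J(Y+\bar Y)=i(\bar Y-Y)$ lies in $\fr+\fk$ as well.
\end{proof}

\subsection{The splitting}
For a twisted product, let $\bar S$ denote the image of $\tilde S$ in $\Sp(V,\sigma)\times S_0$.

\begin{pro}\label{pro:split}
The K\"ahler quotient $W$ is a twisted product $V\times_\rho D$, and
$$\Isom_h(W)^0=V\rtimes(U\cdot\bar S)\,.$$
\end{pro}

\begin{proof}
By Lemma \ref{lem:lift}, $\bar G=G/T$ equals $\Isom_h(W)^0$. Let $\bar\fg$, $\bar\fk$, $\bar\fr$ be the images of $\fg$, $\fk$, $\fr$ in its Lie algebra.

\smallskip
\emph{Step 1: the flat factor.} The elements of $[\bar\fg,\bar\fr]$ are $\ad$-nilpotent, while $\bar\fk$ acts faithfully on $T_oW$ by skew-symmetric maps. So these two subspaces meet trivially. Choose a complement $\fr_0$ to $\bar\fk\cap\bar\fr$ in $\bar\fr$ which contains $[\bar\fg,\bar\fr]$. It is a solvable ideal of the unimodular algebra $\bar\fg$, so it is unimodular. By Proposition \ref{pro:rad} it maps isomorphically onto a complex subspace of $T_oW$. The orbit map therefore induces a left-invariant K\"ahler structure $(\sigma,J_0)$ on the simply connected group $R$ with Lie algebra $\fr_0$. By Lemma \ref{lem:flat} we can identify $R$ with $V=\CC^k$, the unit element being the origin.

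\smallskip
\emph{Step 2: the symmetric factor.} Put
$$\ff=\{Y\in\bar\fg\mid\Omega(Y,\fr_0)=0\}\,.$$
Then $\bar\fg=\fr_0\oplus\ff$ and $\bar\fk\subset\ff$, and $\ff/\bar\fk$ is a complex subspace of $T_oW$. Since $\Omega$ is a cocycle and $\fr_0$ is an ideal, $\ff$ is a subalgebra and its action on $\fr_0$ preserves $\sigma$. The algebra $\ff\cong\bar\fg/\fr_0$ is reductive with center $\bar\fk\cap\bar\fr$. Let $\fu$ be the sum of its center and its compact simple ideals, and let $\fs$ be the sum of its other simple ideals. By Proposition \ref{pro:rad},
$$\ff=\fu\oplus\fs\,,\qquad\bar\fk=\fu\oplus\fk_0\,,$$
where $\fs=\fk_0\oplus\fp$ is a Cartan decomposition.

The universal covering group of $\bar G$ is $R\rtimes F$, where $F$ has Lie algebra $\ff$. As $W$ is simply connected, the stabilizer $\tilde K$ of $o$ in this group is connected, and so lies in $F$. Hence
$$W=V\times D\,,\qquad D=F/\tilde K\,,$$
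and $D$ is the symmetric space of $\fs$. The $F$-orbit $\{0\}\times D$ is a complex submanifold. So $D$ inherits an invariant K\"ahler structure $(\Omega_D,J_D)$, and it is a bounded symmetric domain.

\smallskip
\emph{Step 3: the K\"ahler structure.} The group $R$ acts on the first factor by left translations, which are holomorphic isometries of $V$. An element $f\in F$ acts by
$$(v,z)\mapsto(\rho(f)v,\,fz)\,,$$
where $\rho(f)$ is conjugation by $f$ on $R$. By Lemma \ref{lem:flat}, $\rho(f)$ is a \emph{linear} symplectic map of $V$.

Thus $\sigma+\Omega_D$ is invariant under $R\rtimes F$. It agrees with $\Omega$ at $o$, hence everywhere. In the same way, $J$ preserves the splitting $TV\oplus TD$ and equals $J_D$ on $TD$. On the fiber $V\times\{z_0\}$ it is the constant $J_0$. On $V\times\{fz_0\}$ it is therefore the constant $\rho(f)J_0\rho(f)^{-1}$. This is \eqref{eq:twist}.

\smallskip
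\emph{Step 4: the group.} By \eqref{eq:twist}, the translations of the vector space $V$ and the elements of $U$ are holomorphic isometries of $W$. So they lie in $\bar G$. By Step 3, $\bar G$ acts affinely on the factor $V$, and the stabilizer of $0\in V$ is the image of $F$. The ideal $\fu$ acts trivially on $D$, and on $V$ it commutes with $J_0$ and $\rho(\fs)$. Hence the image of $F$ is $U\cdot\bar S$.
\end{proof}

\section{The geometry of twisted products}\label{sec:twist}

In this section $W=V\times_\rho D$ is any twisted product. The group $V\rtimes\bar S$ acts transitively on $W$ by holomorphic isometries.

\subsection{Holomorphic coordinates and curvature}
Choose linear coordinates $x,y\in\RR^k$ on $V$ with $\sigma=\sum dx_j\wedge dy_j$. For each $z\in D$ there is a unique symmetric complex matrix $\Pi(z)$, with $\im\Pi(z)>0$, such that the entries of $x+\Pi(z)y$ are $J_z$-linear.

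\begin{pro}\label{pro:ricci}
The manifold $W$ is biholomorphic to $\CC^k\times D$, and $\Ric_W\leq0$. It is isometric to the product of a flat space and a bounded symmetric domain if and only if $\rho$ is trivial.
\end{pro}

\begin{proof}
The $(1,0)$-forms on $W$ are spanned by those of $D$ and the entries of $dx+\Pi\,dy$. The differential $d\Pi\wedge dy$ has $(0,2)$-part $\bar\partial\Pi\wedge(dy)^{0,1}$. So the integrability of $J$ is equivalent to $\bar\partial\Pi=0$. It follows that $w=x+\Pi(z)y$ is holomorphic, and $(w,z):W\to\CC^k\times D$ is biholomorphic.

In these coordinates the volume density of $W$ is a constant multiple of that of $D$ divided by $\det\im\Pi$. Hence the Ricci form is the pullback of
$$\ric_D+i\partial\bar\partial\log\det\im\Pi\,.$$
The first term is negative definite. The second is non-positive, because $\im\Pi$ is pluriharmonic and $\log\det$ is concave. So $\Ric_W\leq0$, and its kernel is the tangent bundle of the fibers $V\times\{z\}$.

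In the product of a flat space and a bounded symmetric domain, the leaves of the kernel of $\Ric$ are totally geodesic. The metric of $W$ is $\sigma(\cdot,J_z\,\cdot)+g_D$, so its fibers are totally geodesic only if $J_z$ is independent of $z$. Then $\rho(\fs)\subset\fu(k)$, and $\rho$ is trivial since $\fs$ has no compact factor. The converse is clear.
\end{proof}

\subsection{An anti-holomorphic involution}
Let $\zeta$ be the central element of $\fk_0$ with $\ad\zeta=J_D$ on $\fp$. Let $\ft\subset\fk_0$ be a Cartan subalgebra of $\fs$. The next lemma says that $\rho$ satisfies Satake's condition $(H_1)$ \cite{satake}.

\begin{lemma}\label{lem:H1}
The elements of $\rho(\fp)$ are symmetric, and $I=J_0-2\rho(\zeta)$ commutes with $\rho(\fs)$.
\end{lemma}

\begin{proof}
We omit $\rho$ from the notation. Let $V^+\subset V_\CC$ and $\fp^+\subset\fp_\CC$ be the $i$-eigenspaces of $J_0$ and $\ad\zeta$, and put $\epsilon=-iJ_0$. Since $J$ is integrable, $V^++(\fk_0)_\CC+\fp^+$ is a subalgebra of $(V\rtimes\fs)_\CC$. So $\fp^+$ preserves $V^+$.

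Let $E\in\fp^+$ be a root vector, scaled so that $\mathsf h=[E,\bar E]$ satisfies $[\mathsf h,E]=2E$. As $E$ preserves $V^+$, we can write $E=\alpha+\beta$ with $[\epsilon,\alpha]=0$ and $[\epsilon,\beta]=2\beta$. Here $\alpha\in\fu(k)_\CC$, so $\bar\alpha=-\alpha^*$. Taking traces on $V_\CC$,
\begin{align*}
\tr(\epsilon\mathsf h)&=\tr([\epsilon,E]\bar E)=2\tr(\beta\bar\beta)\,,\\
\tr(\mathsf h^2)&=\tr([\mathsf h,E]\bar E)=2\tr(\beta\bar\beta)-2|\alpha|^2\,.
\end{align*}
Now $\mathsf h$ belongs to an $\mathfrak{sl}_2$-triple, so its eigenvalues are integers. It commutes with the involution $\epsilon$. Therefore $\tr(\mathsf h^2)\geq\tr(\epsilon\mathsf h)$, and $\alpha=0$.

Thus the elements of $\fp$ anticommute with $J_0$. Being symplectic, they are symmetric. Moreover $[J_0,E]=2iE=2[\zeta,E]$, so $I$ commutes with $\fp$. It also commutes with $\fk_0$.
\end{proof}

\begin{pro}\label{pro:inv}
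The manifold $W$ has an anti-holomorphic isometric involution $\bar\tau$.
\end{pro}

\begin{proof}
By Lemma \ref{lem:H1}, $V$ is a module for the reductive algebra $\fs'=\fs\oplus\RR I$, in which $\fk_0\oplus\RR I$ acts by skew-symmetric and $\fp$ by symmetric maps. Put $\ft'=\ft\oplus\RR I$. Choose Chevalley generators $E_j,F_j$ of $\fs_\CC$ for $\ft$, scaled so that $\bar E_j=\pm F_j$. Together with $i\ft'$ they generate a split real form of $\fs'_\CC$. This form is stable under complex conjugation and under the Cartan involution. So its own conjugation $\theta$ restricts to an involution of $\fs'$ which preserves $\fk_0$ and $\fp$. It equals $-1$ on $\ft'$, and hence preserves each simple ideal.

We claim that there is an orthogonal involution $c$ of $V$ with
\begin{equation}\label{eq:c}
c\,Yc=\theta(Y)\qquad(Y\in\fs')\,.
\end{equation}
As $V$ is an orthogonal sum of irreducible submodules, we may assume that it is irreducible. Let $M\subset V_\CC$ be an irreducible complex submodule. Its highest weight is real on $i\ft'$, so $M$ is the complexification of a real module of the split form. The corresponding conjugation $c$ of $M$ satisfies \eqref{eq:c}.

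If $M\neq V_\CC$, then $\operatorname{Re}:M\to V$ is an isomorphism of real modules, and we transport $c$ to $V$. If $M=V_\CC$, then $v\mapsto\overline{c\,\bar v}$ is another antilinear involution satisfying \eqref{eq:c}. By Schur's lemma it equals $e^{2it}c$ for some $t\in\RR$. Then $e^{it}c$ preserves $V$, and we take its restriction for $c$. In both cases $c$ pulls the inner product back to one for which $\fk_0\oplus\RR I$ is again skew-symmetric and $\fp$ symmetric. By irreducibility the two inner products are proportional, and since $c^2=1$ they are equal. This proves the claim.

Since $J_0=I+2\rho(\zeta)$ comes from $\ft'$, the map $c$ anticommutes with $J_0$. Since $\theta(\zeta)=-\zeta$, the involution $\tau_D$ of $D$ induced by $\theta$ is an anti-holomorphic isometry. Put $\bar\tau=c\times\tau_D$. It normalizes the transitive group $V\rtimes\bar S$ and fixes the point $(0,z_0)$, where its differential is an antilinear isometry. So it is an anti-holomorphic isometry of $W$.
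\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Homogeneous Sasaki manifolds}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) follows from Propositions \ref{pro:split} and \ref{pro:ricci}.

\smallskip
(2) By \eqref{eq:ric} and $\Ric_W\leq0$, the line $\RR\cA$ is the only eigenspace of $\Ric_X$ with positive eigenvalue. Hence $\Isom(X)=\Psh^\pm(X)$, and Lemma \ref{lem:lift} applies.

\smallskip
(3) Let $\tau\in\Psh^\pm(X)$ be a lift of the involution $\bar\tau$ of Proposition \ref{pro:inv}. Then $\tau^2\in T$ commutes with $\tau$, whereas conjugation by $\tau$ inverts $T\cong\RR$. So $\tau^2=1$.

\smallskip
(4) By Proposition \ref{pro:split}, $G=\Psh(X)^0$ is a central extension of $V\rtimes(U\cdot\bar S)$ by $T$. Put $\cN=\phi^{-1}(V)$. Its Lie bracket is $[Y,Y']=-\sigma(Y,Y')\cA$, so it is a Heisenberg group. The group $U$ fixes $o$, so it lifts isomorphically to a subgroup of $H$. The semisimple algebra $\fs$ lifts uniquely to a subalgebra of $\fg$, and we let $S$ be the corresponding connected subgroup. Then
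$$G=(\cN\rtimes U)\cdot S\,,$$
and $S\to\bar S\to S_0$ are coverings.

If $S$ is normal, then $\rho(\fs)V\subset\fs\cap V=0$ in $\bar\fg$. Conversely, if $\rho$ is trivial, then the brackets of $\fs$ with the Lie algebra of $\cN\rtimes U$ lie in the central line $\RR\cA$. They vanish because $\fs=[\fs,\fs]$, so $S$ is normal.

Since $\bar S\cap V$ is trivial, $\Lambda=S\cap\cN=S\cap T$ is the kernel of $S\to\bar S$. The linear semisimple group $\bar S$ has finite center, and for trivial $\rho$ it is the centerless group $S_0$. So $\Lambda$ has finite index in the center of $S$, and equals it if $\rho$ is trivial.

To find the rank, write $\zeta=\sum\zeta_j$ according to the simple ideals $\fs_j$ of $\fs$. The group $K_0$ is finitely covered by the product of the circles $\exp\RR\zeta_j$ and a simply connected compact group, and $\pi_1(S_0)=\pi_1(K_0)$. Hence the elements $\exp(2\pi\zeta_j)$ generate a subgroup of finite index in the center of $S$. For a suitable integer $N>0$, the elements $\exp(2\pi N\zeta_j)$ therefore generate a subgroup of finite index in $\Lambda$. As $\zeta_j-\mu(\zeta_j)\cA$ lies in $\fh$, the $j$-th of them is the Reeb flow at time $2\pi N\mu(\zeta_j)$.

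On $\fs_j$ the $\fk_0$-invariant form $\mu$ equals $a_jB(\zeta_j,\cdot)$ for some $a_j\in\RR$, where $B$ is the Killing form. The metric of $D_j$ is then $-a_jB$, and its Ricci tensor is $-\frac12B$. So $\kappa_j=-1/(2a_j)$ and
$$\mu(\zeta_j)=-a_j\dim_\RR D_j=\kappa_j^{-1}\dim_\CC D_j\,.$$
This gives the rank of $\Lambda$.

\smallskip
For the converse, let $W$ be a twisted product and define $X$ by \eqref{eq:triv}. By Lemma \ref{lem:lift}, the group $\phi^{-1}(V\rtimes\bar S)$ is transitive on $X$. It is an extension of a semisimple group by a nilpotent one, so it is unimodular.
\end{proof}

\subsection{Compact quotients}
We use the theorem of Conner and Raymond \cite[Theorem 5.6]{cr}: an effective action of a torus on a closed aspherical manifold has finite stabilizers.

\begin{proof}[Proof of Theorem \ref{thm:qr}]
Let $M$ be the manifold. The closure of the Reeb flow in the compact group $\Psh(M)$ is a torus. Let $\cB$ be a vector field in its Lie algebra. From $L_\cB\om=0$ we get
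$$\iota_\cB\,d\om=-d(\om(\cB))\,.$$
At a maximum point of the function $\om(\cB)$ we thus have $\cB=a\cA$ for some $a\in\RR$. The field $\cB-a\cA$ belongs to the Lie algebra of the torus and has a zero. By the theorem just quoted it vanishes identically. So the torus is a circle, and its stabilizers are finite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:qr}]
By Theorem \ref{thm:qr}, a non-trivial element of $T$ covers the identity of $M$, and so lies in $\Gamma$. Hence $S^1=T/(\Gamma\cap T)$ is compact and $\Gamma T$ is closed in $\Psh(X)$. It follows that $\phi(\Gamma)=\Gamma T/T$ is discrete, and $M/S^1=\phi(\Gamma)\backslash W$ is a compact orbifold. Its covering $W$ is a contractible homogeneous K\"ahler manifold.
\end{proof}

\section{Examples}\label{sec:ex}

The following examples show that the corrections in Theorem \ref{thm:main} are necessary.

\begin{exam}[The Siegel--Jacobi half-plane]\label{ex:jacobi}
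Let $D$ be the upper half-plane with coordinate $z=u+iv$. On $W=\RR^2\times D$ take
$$g_W=\frac{|dx+z\,dy|^2}{v}+\frac{|dz|^2}{v^2}\,,\qquad\Omega=dx\wedge dy+\frac{du\wedge dv}{v^2}\,.$$
This is a K\"ahler structure with holomorphic coordinates $w=x+zy$ and $z$. It is invariant under translations of $(x,y)$, and under $\SL(2,\RR)$ acting by
$$(x,y,z)\mapsto\Bigl(ax-by,\ -cx+d\cdot y,\ \frac{az+b}{cz+d}\Bigr)\,.$$
So $W$ is the twisted product with $\Pi(z)=z$. On $X=\RR\times W$ put
$$\om=dt+x\,dy+\frac{du}{v}\,.$$
The group $\phi^{-1}(\RR^2\rtimes\SL(2,\RR))$ is transitive on $X$. Its Lie algebra is perfect, so it is unimodular.

The Ricci form of $W$ is $-\frac32\,du\wedge dv/v^2$. Its kernel is tangent to the fibers $z=\mathrm{const}$. These are not totally geodesic, since their metrics $|dx+z\,dy|^2/v$ vary with $z$. So $W$ is not a Riemannian product of a flat space and a symmetric domain. Moreover $U$ is trivial, and $\Psh(X)^0=\cN\cdot S$ has no non-trivial connected semisimple normal subgroup.
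\end{exam}

\begin{exam}[A compact quotient]\label{ex:kuga}
Let $\cO$ be an order in a quaternion division algebra over $\QQ$ with $V=\cO\otimes\RR={\rm M}_2(\RR)$. A torsion-free subgroup $\Gamma_0$ of finite index in its units of norm one is a uniform lattice in $\SL(2,\RR)$. Under left multiplication, $V$ is the sum of two copies of the representation in Example \ref{ex:jacobi}, and we give it the corresponding complex structures $J_z$.

The $\SL(2,\RR)$-invariant alternating forms on $V$ are $J_0$-invariant, because $J_0$ is induced by an element of $\SL(2,\RR)$. They form a space defined over $\QQ$, because $\Gamma_0$ is Zariski dense. The positive ones form a non-empty open cone in this space. So we can choose a positive invariant form $\sigma$ which is integral on $\cO$.

Let $X$ be the Sasaki manifold over $V\times_\rho D$, with $\Omega_D$ scaled so that $S\cap T=\ZZ$. In exponential coordinates, $\frac12\ZZ\times\cO$ is a lattice in $\cN$. It is normalized by the preimage of $\Gamma_0$ in $S$. The product $\Gamma$ of these two groups meets $T$ in $\frac12\ZZ$ and maps onto $\cO\rtimes\Gamma_0$. Hence $\Gamma$ is discrete, uniform and torsion-free. Thus $\Gamma\backslash X$ is a compact locally homogeneous aspherical Sasaki manifold of dimension seven with non-trivial $\rho$. It is a circle bundle over a Kuga fiber variety.
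\end{exam}

\begin{exam}[A non-cyclic center]\label{ex:center}
Let $k=0$, and let $D$ be the product of two hyperbolic planes of curvatures $-1$ and $-\sqrt2$. By Theorem \ref{thm:main}\,(4), the center of $S$ is $\Lambda\cong\ZZ^2$, and it is dense in $T$.
\end{exam}

\end{document}
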